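\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=28mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{introques}[introthm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\HH{\mathscr{H}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\Kp{\mathfrak{K}}
\def\dd{\mathsf{d}}
\def\nn{\mathsf{n}}
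\def\tX{\widetilde{X}}
\def\SL{\mathrm{SL}}
\def\Hom{\mathrm{Hom}}
\def\Inf{\mathrm{Inf}}
\def\rej{\mathrm{rej}}
\def\dens{\mathrm{dens}}
\def\sgn{\mathrm{sgn}}
\def\Tr{\mathrm{Tr}}
\def\rank{\mathrm{rank}}

\begin{document}

\title[Quasi-local algebras of coarsely embeddable spaces]{A coarsely embeddable space whose Roe and quasi-local algebras differ in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a discrete metric space with bounded geometry which coarsely embeds into Hilbert space, and for which the inclusion of the Roe algebra into the quasi-local algebra is not surjective on $K_0$. This answers a question of Bao, Chen and Zhang in the negative, and shows that Yu's theorem on the coarse Baum--Connes conjecture has no quasi-local analogue. The space is built from Reed--Muller codes. The new $K$-theory class comes from a Bott--Dirac operator in a number of variables tending to infinity.
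\end{abstract}

\maketitle

\section{Introduction}

A discrete metric space $X$ with bounded geometry carries two natural $C^*$-algebras of locally compact operators, both going back to Roe's index theory \cite{Roe88,Roe96}. The Roe algebra $C^*(X)$ is the closure of the operators with finite propagation. The larger quasi-local algebra $C^*_q(X)$ consists of those $T$ for which $\|\chi_AT\chi_B\|\to0$ uniformly as $d(A,B)\to\infty$. Membership in the second is easier to verify, and its $K$-theory receives the indices of uniform pseudo-differential operators \cite{Eng19}. The $K$-theory of the first is easier to compute: by Yu's theorem \cite{Yu00}, it is the coarse $K$-homology of $X$ whenever $X$ coarsely embeds into Hilbert space. One would like to have both advantages at once.

The comparison of the algebras themselves is now understood. \v{S}pakula and Zhang \cite{SZ20} proved that they agree under Property A. Ozawa \cite{Oza25} showed that they differ for expanders, and Fu, Li and Zhang \cite{FLZ26} showed that they differ whenever Property A fails. For index theory, however, it would be enough for the inclusion to be an isomorphism in $K$-theory.

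With this aim, Bao, Chen and Zhang \cite{BCZ23} introduced an intermediate algebra $C^*_{sq}(X)$ of strongly quasi-local operators. They proved that $C^*(X)\hookrightarrow C^*_{sq}(X)$ is a $K$-theory isomorphism for coarsely embeddable $X$, and asked whether $C^*_{sq}(X)$ and $C^*_q(X)$ have the same $K$-theory for such spaces. It has since been shown that $C^*_{sq}(X)=C^*(X)$ always \cite{FLZ26}, so their question contains the whole difficulty. Li, Zhang and Zhu \cite{LZZ26a} proved injectivity on $K_0$ for coarsely embeddable graphs with large girth, and left surjectivity open. They also showed that surjectivity fails for the \emph{uniform} algebras of certain expanders. That argument uses a non-compact ghost projection, and the quasi-local algebra of a sparse coarsely embeddable space contains none \cite{LZZ26b}.

Our main result is that surjectivity fails nevertheless.

\begin{introthm}\label{thm:main}
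There is a discrete metric space $X$ with bounded geometry which coarsely embeds into Hilbert space, such that the map $K_0(C^*(X))\to K_0(C^*_q(X))$ induced by the inclusion is not surjective. Its cokernel contains a free abelian group of rank $2^{\aleph_0}$.
\end{introthm}

Together with the main theorem of \cite{BCZ23}, this answers the question posed there, read as usual as a question about the inclusion.

\begin{introcor}
For this space, the inclusion $C^*_{sq}(X)\hookrightarrow C^*_q(X)$ is not surjective on $K_0$, and the coarse assembly map with values in $K_0(C^*_q(X))$ is not surjective.
\end{introcor}

The role of a ghost projection is played by two projections whose \emph{difference} is a ghost.

\begin{introthm}\label{thm:proj}
The space in Theorem \ref{thm:main} is a coarse disjoint union of finite spaces $X_r$. There are block-diagonal projections $(p_r)\in C^*_q(X)$ and $(p^0_r)\in C^*(X)$ such that $(p_r-p^0_r)$ is a ghost and $\rank\,p_r-\rank\,p^0_r=-1$ for all $r$.
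\end{introthm}

Here is the idea. On Gaussian space, the de Rham operator $D$ is the Bott--Dirac operator of \cite{HKT98}, and it has index one. For a scalar function $g$ we have $\|[D,g]\|=\|\nabla g\|_\infty$ in every dimension. This fails for operator-valued $g$, but quasi-locality only tests scalar functions. We therefore look for a space on which the slowly varying scalar functions behave like functions of Gaussian variables, and are still numerous enough to give a coarse embedding.

First we construct abelian covers of expanders. They resemble the homology covers of Arzhantseva, Guentner and \v{S}pakula \cite{AGS12}, except that the object moving along a graph is an affine subspace instead of a point. The homology then has coefficients in a Reed--Muller code, whose use is inspired by the short code of \cite{BGH15}. A local test, proved in the appendix, shows that the bottom of the spectrum consists of polynomials of bounded degree.

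Then we divide by a large group of symmetries, following Khot and Vishnoi \cite{KV15}, so that no single coordinate is visible. We prove an invariance principle for the polynomials that remain. The known invariance principles over Reed--Muller codes \cite{BGH15,KM13} concern much smaller degrees than we need; ours rests on a Brascamp--Lieb inequality. It allows us to transplant $D$ with uniform commutator estimates.

Finally we use additive combinatorics to show that the Hamming metric on these spaces has bounded geometry. Theorem \ref{thm:main} then follows from Theorem \ref{thm:proj} by an argument with ghost ideals as in \cite{HLS02,LZZ26a}.

Our spaces are far from homogeneous, and we leave the following open.

\begin{introques}
Can the space in Theorem \ref{thm:main} be a finitely generated group?
\end{introques}

Section \ref{sec:pre} collects the results we quote. Section \ref{sec:lin} constructs linear actions of a free group, and Section \ref{sec:cov} studies the associated covers. The invariance principle is proved in Section \ref{sec:inv} and applied to the Bott--Dirac operator in Section \ref{sec:dirac}. We define $X$ in Section \ref{sec:geom} and prove the main theorems in Section \ref{sec:proof}.

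\section{Preliminaries}\label{sec:pre}

\subsection{Roe algebras and ghosts}
Fix an infinite-dimensional separable Hilbert space $\HH$, and let $X$ be a discrete metric space with bounded geometry. An operator $T$ on $\ell^2(X;\HH)$ is \emph{locally compact} if $\chi_AT$ and $T\chi_A$ are compact for finite $A$. It has \emph{finite propagation} if $T_{x,y}=0$ whenever $d(x,y)$ is large enough. It is \emph{quasi-local} if $\sup\{\|\chi_AT\chi_B\|:d(A,B)\ge n\}\to0$, and it is a \emph{ghost} if $\|T_{x,y}\|\to0$ at infinity in $X\times X$. Let $I\subseteq C^*(X)$ and $I_q\subseteq C^*_q(X)$ be the ideals of ghosts.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item If $X$ coarsely embeds into Hilbert space, the inclusion of the compact operators into $I$ is a $K$-theory isomorphism \textup{(\cite[Corollary 36]{Fin14}; see also \cite[Theorem 5.3]{WFZ25})}.
\item If $X$ has Property A, every quasi-local operator on $\ell^2(X;\mathcal K)$, for any Hilbert space $\mathcal K$, is a norm limit of finite propagation operators \textup{\cite[Theorem 3.3]{SZ20}}.
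\item On a finitely generated free group there are finitely supported functions $\phi_n\to1$ pointwise such that the kernels $\phi_n(w{w'}^{-1})$ are uniformly completely bounded Schur multipliers \textup{\cite{DH85}}.
\end{enumerate}
\end{prop}

\subsection{Flats and a local test}
Write $\FF=\FF_2$. We identify sets with their $\FF$-valued indicator functions, so that $+$ denotes symmetric difference. A \emph{flat} is an affine subspace of an $\FF$-vector space. We use the minimum distances of Reed--Muller codes in two forms. A non-zero polynomial function of degree at most $k$ is non-zero on a proportion at least $2^{-k}$ of the points. A non-empty set meeting every flat of codimension $k$ evenly has at least $2^{k+1}$ points.

Consider $\FF$-valued functions $\tau$ on the $d$-dimensional flats of $\FF^{k+d}$. The \emph{codewords} are the functions $\tau_T(U)=|T\cap U|\bmod 2$, for $T\subseteq\FF^{k+d}$. A \emph{pencil} is a triple of $d$-flats with $U_0+U_1+U_2=0$. Let $\dens(\tau)$ be the proportion of flats on which $\tau=1$. Let $\rej(\tau)$ be the proportion of pencils with $\sum_i\tau(U_i)=1$; it is zero if $d=0$. The following is proved in Appendix \ref{app}.

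\begin{prop}\label{prop:test}
There are absolute constants $c_1,C_1,C_2>0$ such that:
\begin{enumerate}
\item If $k\ge2$, $d\ge1$ and $\dens(\tau)\le c_1$, there is $T$ with $|T|\le3\cdot2^k\dens(\tau)$ and $\dens(\tau+\tau_T)\le C_1\rej(\tau)$.
\item For all $k\ge1$, $d\ge0$ and $\tau$, there is $T$ with $\dens(\tau+\tau_T)\le C_2\rej(\tau)$.
\end{enumerate}
\end{prop}

\subsection{Tools from algebra and combinatorics}
Permutations $g_j$ of a finite set have \emph{gap} $c$ if $\sum_j\|g_ju-u\|^2\ge c\|u\|^2$ for all functions $u$ of mean zero.

\begin{prop}\label{prop:tools}
\begin{enumerate}
\item There is $c>0$ such that two random elements of a finite simple group $\SL_3(\FF_q)$, acting by translation, have gap $c$ with probability tending to $1$ as $q\to\infty$ \textup{\cite{BGGT15}}.
\item Over any algebraically closed field, every non-trivial word map on $\SL_3$ is dominant \textup{\cite{Bor83}}.
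\item A prime ring with a polynomial identity whose centre is a field is finite-dimensional over its centre \textup{(Posner's theorem, see \cite{Row73})}.
\item If $S\subseteq\FF^n$ has at least $\eta|S|^3$ additive quadruples, there is a flat $W$ with $|W|\le C_\eta|S|$ and $|W\cap S|\ge|S|/C_\eta$ \textup{(Balog--Szemer\'edi--Gowers and Ruzsa, see \cite{TV06})}.
\item Let $\pi_i:G\to G_i$ be linear maps of finite vector spaces over $\FF_q$, and let $p\ge1$. If $p\dim G'\le\sum_i\dim\pi_iG'$ for every subspace $G'$, then $\sum_{v\in G}\prod_i|f_i(\pi_iv)|\le\prod_i\|f_i\|_{\ell^p}$ \textup{\cite{Chr13}}.
\end{enumerate}
\end{prop}

In \cite{Chr13}, the best constant in (5) is shown to be the maximum of $|G'|\prod_i|\pi_iG'|^{-1/p}$ over additive subgroups. By submodularity the maximisers are closed under sums. So the largest one is an $\FF_q$-subspace, which gives the form stated.

We also use hypercontractivity \cite{OD14}: on a discrete cube, a polynomial of degree $k$ with values in a Hilbert space satisfies $\|f\|_p\le(p-1)^{k/2}\|f\|_2$ for $p\ge2$.

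\subsection{Conventions}
The construction has two parameters: an integer $r$, larger than an absolute constant $r_0$, and a prime power $q=2^{3^n}$. We put $\epsilon=2^{-r}$. \emph{In Sections \ref{sec:lin}--\ref{sec:dirac}, $r$ is fixed and $q\to\infty$.} The symbol $o(1)$ and the words ``for large $q$'' refer to this limit, and $q$ is omitted from the notation. The letters $c,C$ denote positive constants which are \emph{independent of both $r$ and $q$}, unless a subscript says otherwise. Finite sets carry the uniform probability measure. We write $F$ for the free group on $a_1,\dots,a_{10}$.

\section{Linear actions of the free group}\label{sec:lin}

Choose an odd integer $m_1>r$ and put $m_2=2m_1+1$ and $q_i=q^{m_i}$. Set
\[
M_i=\FF_{q_i}^3,\qquad V=M_1\oplus M_2,\qquad P=\SL_3(\FF_{q_1})\times\SL_3(\FF_{q_2}).
\]
Both factors of $P$ are simple. We regard $V$ as a vector space over $\FF_q$. Its $\FF$-linear dual $V^*$ is identified with its $\FF_q$-linear dual by the trace. For an $\FF$-subspace $L$ and a linear map $a$, put $\nu_a(L)=\dim_\FF(L+aL)/L$.

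\begin{prop}\label{prop:gen}
For large $q$ there are $\FF_q$-linear actions $a_j\mapsto g_j$ of $F$ on $V$ with the following properties.
\begin{enumerate}
\item The action on $\FF_q$-linearly independent $(r+1)$-tuples in $V^*$ has gap $c$.
\item For $w\ne1$ and $0\ne f\in\FF[t]$, the maps $f(w)$ on $V$ and $w\otimes w-1$ on $V\otimes_{\FF_q}V$ are invertible for large $q$.
\item Let $w_1,w_2\in F$ be non-commuting, $w\ne1$ and $n\ge1$. For large $q$, every $\FF$-subspace $L\subseteq V^*$ of dimension at most $2r$ satisfies
\[
\dim L\le C_{w_1,w_2}\big(\nu_{w_1}(L)+\nu_{w_2}(L)\big)^2,
\]
and satisfies $\nu_{w^n}(L)\ge n$ if $\dim L>n\nu_w(L)$.
\item For each $n$ and large $q$, if $t\in V^{\otimes r}$ \textup{(}tensor power over $\FF$\textup{)} and every $(g_j-1)t$ has tensor rank at most $n$, then $t$ has rank at most $C_{r,n}$. If $t$ is $F$-invariant, then $t=0$.
\end{enumerate}
\end{prop}

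Let $B^+=\Hom_{\FF_q}(M_2,M_1)$ and $B^-=\Hom_{\FF_q}(M_1,M_2)$, regarded as the groups of upper and lower block unitriangular maps of $V$. We take $g_j=b_jp_j$ independently and uniformly from $B^+\rtimes P$ for $j\le5$, and from $B^-\rtimes P$ for $j>5$. The next proof adapts an idea of Alon, Lubotzky and Wigderson \cite{ALW01}.

\begin{lem}
Property \textup{(1)} holds with probability $1-o(1)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:tools}(1), we may assume that $p_1,p_2$ have gap $c$ on each factor of $P$. They then have gap $c$ on $P$. Indeed, non-trivial irreducible representations of the two factors satisfy $\dim\pi_1\le q_1^4$ and $\dim\pi_2\ge q_2^2-1\ge2\dim\pi_1$. An almost invariant unit vector in $\pi_1\otimes\pi_2$ is a Hilbert--Schmidt operator $u$. By the Powers--St{\o}rmer inequality, $(uu^*)^{1/2}$ is almost invariant in $\pi_2\otimes\bar\pi_2$, hence close to a scalar. Its rank is too small for this.

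Write $B=B^+$. Since $m_1,m_2$ are coprime, the image of $\FF[P]$ in the endomorphisms of $B$ is $M_9(\FF_{q^{m_1m_2}})$, and $B$ is irreducible. The regular representation of $B\rtimes P$ is a sum, over the characters $\chi$ of $B$, of copies of $L^2(P)$ with $(g_ju)(p)=\chi(p\cdot b_j)u(pp_j)$.

Suppose that $\chi\ne1$ and that $g_1,\dots,g_5$ move a real unit vector $u$ by at most $\eta$. Then $|u|$ is $C\eta$-close to $1$. So $s=\sgn\,u$ satisfies $s(p)s(pp_j)=\chi(p\cdot b_j)$ outside a proportion $C\eta^2$ of $P$. The equations for $j=1,2$ determine $s$ up to sign, outside a proportion $C\eta^2$. Take $\eta$ to be a small absolute constant. Then, given $b_1,b_2$ and the $p_j$, each of the words $(\chi(p\cdot b_j))_{p\in P}$ for $j=3,4,5$ lies in a prescribed Hamming ball of relative radius $1/10$.

Let $b$ be uniform among the elements whose word lies in such a ball. By irreducibility, some translates of $\chi$ form a basis of the dual of $B$. Apply subadditivity of entropy to the $P$-translates of this basis, and average. The entropy of $b$ is then at most $h(1/10)\log_2|B|\le\frac12\log_2|B|$, where $h$ is the binary entropy function. So some $\chi\neq1$ admits such a vector $u$ with probability at most $|B|\cdot|B|^{-3/2}$. Thus $g_1,\dots,g_5$ have gap $c$ on $B^+\rtimes P$ with probability $1-o(1)$. The same holds for $B^-\rtimes P$.

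Finally, start with any independent $(r+1)$-tuple in $M_1^*\oplus M_2^*$, and apply random elements of $B^+$, $B^-$ and $B^+$ in turn. With probability $1-o(1)$ the first step makes one component independent. The second step makes the other component uniform, and the third makes the first component uniform. So the result is within $o(1)$ of uniform in total variation, for every starting tuple. By interpolation, the product of the three averaging projections is within $o(1)$ of the projection onto the constants. An almost invariant vector is almost fixed by each of the three, and (1) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
After extending scalars to $\overline\FF$ and changing basis, $(g_j)$ is a point of the irreducible variety
\[
\cV=\big(\SL_3^{m_1+m_2}\times\mathbb A^{9m_1m_2}\big)^{10}
\]
of tuples of block triangular matrices. It is uniform among the rational points for a twisted $\FF_q$-structure. So a fixed non-zero regular function on $\cV$ vanishes at it with probability $O(1/q)$. We can therefore choose the tuples so that (1) holds, and so that each non-zero element of $\FF[\cV]$ is non-zero at $(g_j)$ for large $q$. In any ultraproduct over $q$, the tuple becomes the generic point of $\cV$.

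Let $\rho:F\to\SL_3(k_0)$ be the generic representation, where $k_0=\FF(\SL_3^{10})$. A direct sum of copies of $\rho$ is a $k_0$-point of $\cV$. By Proposition \ref{prop:tools}(2), any two of the three eigenvalues of $\rho(w)$ are algebraically independent when $w\ne1$. The determinants in (2) are therefore non-zero functions on $\cV$, which proves (2).

For (3), it suffices to argue in an ultraproduct. We first prove the inequality for finite-dimensional $\FF$-subspaces $L$ of arbitrary $M_3(k_0)$-modules, with $F$ acting through $\rho$. Let $\mathcal D$ be the set of $a\in M_3(k_0)$ for which $\nu_a\le C_a(\nu_{w_1}+\nu_{w_2})$ on all such $L$. Both $\nu_{a+b}$ and $\nu_{ab}$ are at most $\nu_a+\nu_b$, and $\nu_{a^{-1}}=\nu_a$. So $\mathcal D$ is a ring closed under inversion.

The matrices $\rho(w_1),\rho(w_2)$ act absolutely irreducibly, since otherwise their commutator would have eigenvalue $1$. Hence $\mathcal D$ spans $M_3(k_0)$. It is therefore prime, and its centre is a field of scalars. By Proposition \ref{prop:tools}(3), the eigenvalues of $\rho(w_1)$ are algebraic over this field. So $\mathcal D$ contains algebraically independent scalars $x,y$. Clearing denominators, embed $L$ in a free $\FF[x,y]$-module. Its $\dim L$ leading monomials occupy at most $\nu_x(L)$ rows and $\nu_y(L)$ columns. Thus $\dim L\le\nu_x(L)\nu_y(L)$, which gives the inequality. The same holds for the dual of $\rho$.

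Now extend the specialisation from the generic point of $\cV$ to the sum of copies of $\rho$ to a place. The associated valuation defines an $F$-invariant filtration on the scalar extension of $V^*$. On the graded module, $F$ acts through the dual of $\rho$. Passing from $L$ to its graded space preserves the dimension and does not increase any $\nu_w$. This proves the inequality in (3), with a constant independent of $r$.

If $\dim L>n\nu_w(L)$, there is $v\ne0$ with $v,wv,\dots,w^nv\in L$. By (2), the polynomials $f$ with $f(w)v\in L$ form a finite set. In each residue class of degrees modulo $n$, choose one of maximal degree. The $n$ vectors $w^nf(w)v$ are independent modulo $L$. This completes (3).

For (4), an invariant tensor is a multilinear form on $V^*$ which, by (1), is constant on $\FF_q$-independent tuples. By additivity the constant is zero. These tuples have proportion $1-o(1)$, so the form vanishes.

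For the first assertion, pass again to an ultraproduct. Let $\KK$ be the ultraproduct of the fields $\FF_q$ and $R=\KK^{\otimes r}$. The tensors of finite rank form a finitely generated free $R$-module $\cM$, on which $g_j$ acts by a matrix over $R$. Put $f_j=\det(g_j^{\otimes r}-1)\in R$. By Cramer's rule, $f_jt\in\cM$.

Let $k_j\subseteq\KK$ be the field generated by the coefficients of the characteristic polynomial of $g_j$. By genericity, $k_1,k_2$ are linearly disjoint regular extensions of $\FF$. The eigenvalues of $g_j$ are transcendental, so $f_j$ is a non-zero element of the domain $k_j^{\otimes r}$. Since $R$ is flat over $k_1^{\otimes r}\otimes k_2^{\otimes r}$, the element $f_1$ is a non-zero-divisor in $R$, and $f_2$ is a non-zero-divisor modulo $f_1$.

From $f_2(f_1t)=f_1(f_2t)$ we get $f_1t=f_1t'$ for some $t'\in\cM$. Each $(g_j-1)(t-t')$ lies in $\cM$ and is killed by $f_1$, so it vanishes. Hence $t-t'$ is invariant, and $t=t'$ has finite rank.
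\end{proof}

\section{The covers and their spectra}\label{sec:cov}

\subsection{The construction}
Let $Y=V\setminus\{0\}$ and $E=Y\times\{1,\dots,10\}$. We regard $(y,j)$ as an edge from $y$ to $g_jy$, and write $\partial:\FF^E\to\FF^Y$ for the boundary map. By Proposition \ref{prop:gen}(2), the girth of this graph tends to infinity with $q$.

Let $A_k\subseteq\FF^Y$ consist of the polynomials on the $\FF$-space $V$ which have degree at most $k$ and vanish at $0$. It is spanned by the flats of codimension $k$ avoiding $0$. We view $A_k^{10}$ as a subspace of $\FF^E$.

Let $\Gamma$ be the set of flats $\{\ell_1=\dots=\ell_r=1\}$, where $\ell_i\in V^*$ are $\FF_q$-independent. It is an $F$-set with gap $c$, and it contains all but a proportion $C\epsilon$ of the flats of codimension $r$. In the same way, Proposition \ref{prop:gen}(1) gives orbits with gap $c$ and proportion at least $1-C\epsilon$ among the flats of codimension $r-2$, and among the pencils of flats of codimension $r$.

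\begin{defn}
Let $Z=\Gamma\times\FF^E$, with the action $a_j(U,z)=(g_jU,\,z+U\times\{j\})$. We set
\[
\tX=\{(U,z)\in Z: z\in A_r^{10},\ \partial z=U\},\qquad\Lambda=A_r^{10}\cap\ker\partial.
\]
\end{defn}

The set $\tX$ is $F$-invariant. A set $T\subseteq Y$ defines a functional on $A_r$, which is equivalent to the tensor $\sum_{y\in T}y^{\otimes r}$. There are no non-zero invariant tensors, so $\partial:A_r^{10}\to A_r$ is onto. Hence every fibre of $\tX\to\Gamma$ is a coset of $\Lambda$.

We choose subgroups $H\le\FF_q^\times$ with $|H|\to\infty$. By Proposition \ref{prop:gen}(2), we can let them grow so slowly that no word $w\ne1$ of length at most $2^{r+1}$ has an eigenvalue in $H$. The group $H$ acts freely by scalars on $Y$, $E$, $\Gamma$, $Z$ and $\tX$, commuting with $F$.

\subsection{Relations}
Let $\Lambda^\perp$ be the annihilator of $\Lambda$, regarded as a family of subsets of $E$. For an $\FF[F]$-module $\cM$ and $\tau:Y\to\cM$, put
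\[
\delta\tau(y,j)=\tau(y)+g_j^{-1}\tau(g_jy),\qquad\tau(U)=\sum_{y\in U\cap Y}\tau(y).
\]
For $\sigma,\sigma':E\to\cM$, write $\sigma\equiv_k\sigma'$ if they have the same sum over $U\times\{j\}$, for every $j$ and every flat $U\not\ni0$ of codimension $k$. Thus $S\in\Lambda^\perp$ exactly when $S\equiv_r\delta T$ for some $T\subseteq Y$. Note that $\equiv_r$ implies $\equiv_{r-2}$.

\begin{lem}\label{lem:bounded}
For each $n$ and large $q$, every $S\in\Lambda^\perp$ with $|S|\le n$ satisfies $S\equiv_r\delta T$ for some $T$ with $|T|\le C_{r,n}$.
\end{lem}

\begin{proof}
Take any $T$ with $S\equiv_r\delta T$, and let $t=\sum_{y\in T}y^{\otimes r}$. Each $(g_j-1)t$ has rank at most $n$. By Proposition \ref{prop:gen}(4), $t\in V_0^{\otimes r}$ for an $\FF$-subspace $V_0$ of bounded dimension. Push $T$ forward modulo $2$ by a projection onto $V_0$, and discard $0$. This does not change $t$.
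\end{proof}

Let $\cB$ be the space of symmetric $\FF_q$-bilinear forms on $V$. Put $N=\lfloor c_02^r\rfloor$, where $c_0<1$ is an absolute constant small enough for the next proof.

\begin{lem}\label{lem:small}
Let $\cM=\FF$ or $\cM=\cB^*$, and fix $n$. For large $q$, suppose that $\sigma:E\to\cM$ is supported on at most $2N$ edges, that $\tau:Y\to\cM$ is supported on at most $n$ points, and that $\sigma\equiv_{r-2}\delta\tau$. Then $\sigma=\delta\tau'$ for some $\tau'$ supported on at most $2^r$ points.
\end{lem}

\begin{proof}
Let $U$ be a random flat of codimension $r-2$, and put $\theta=c_0+\epsilon$. Then $\tau(g_jU)=g_j\tau(U)$ except with probability $C\theta$. We claim that $\PP(\tau(U)\ne0)\le C\theta$.

If $\cM=\FF$, the gap shows that $\tau(U)$ is constant except with probability $C\theta$. A codeword has density at most $2/3$, since it vanishes on a member of each pencil. So the constant is zero.

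If $\cM=\cB^*$, let $\mu$ be the law of $\tau(U)$ restricted to $\cM\setminus\{0\}$. Its support has at most $2^n$ points. By Proposition \ref{prop:gen}(2), the support spans a forest in the Schreier graph. Hence each subset $B$ of it satisfies $\sum_j|g_jB\setminus B|\ge|B|$. Integrating over level sets gives $\|\mu\|_1\le\sum_j\|g_j\mu-\mu\|_1\le C\theta$. This proves the claim.

For each $\FF$-linear functional $\phi$ on $\cM$, Proposition \ref{prop:test}(1) gives $T_\phi$ with $|T_\phi|\le C\theta2^r$ and $\phi(\tau(U))=\tau_{T_\phi}(U)$ for all $U$. Since $\theta$ is small, the minimum distance shows that $\phi\mapsto T_\phi$ is additive. Each point of $\bigcup T_\phi$ then lies in half of these sets. So the $T_\phi$ come from a function $\tau'$ supported on at most $C\theta2^r$ points. Restrict it to $Y$. Now $\sigma-\delta\tau'\equiv_{r-2}0$, and its support is below the minimum distance, so it vanishes.
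\end{proof}

We need a consistent choice of representatives modulo $\Lambda^\perp$. Number the $H$-orbits in $E$ by $i=1,2,\dots$, and give the edges in the $i$-th orbit weight $1+3^{-i}/N$. Let $\cS$ be the family of sets $S\subseteq E$ with $|S|\le N$ which have minimal weight in $S+\Lambda^\perp$. It is closed under $H$ and under taking subsets. Every class containing a set of size at most $N$ meets $\cS$.

\begin{lem}\label{lem:reps}
Let $q$ be large and $S,S'\in\cS$.
\begin{enumerate}
\item If $0<|T|\le2^r$, then $\delta T\not\subseteq S\cup S'$.
\item If $S+S'\in\Lambda^\perp$, then $S=S'$.
\item If $|S|+|S'|\le N$ and $S,S'$ are more than $2^{r+1}$ apart in the graph, then $S\cup S'\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\delta T$ is the disjoint union of the sets $\delta T_0$, over the connected components $T_0$ of $T$. When $|T|\le2^r$, each $\delta T_0$ is non-empty, and its edges lie in distinct $H$-orbits by the choice of $H$. So it cannot be split into two parts of equal weight. By minimality, a member of $\cS$ contains less than half of its weight. This gives (1).

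Part (2) follows from (1) and Lemmas \ref{lem:bounded} and \ref{lem:small}. If (3) failed, the same lemmas would give a connected $T_0$ with $|T_0|\le2^r$ such that $S\cup S'$ contains more than half the weight of $\delta T_0$. But $\delta T_0$ meets at most one of $S$ and $S'$.
\end{proof}

\subsection{The bottom of the spectrum}
Let $\Delta=\sum_j(2-a_j-a_j^{-1})$. For $S\subseteq E$, put $\chi_S(z)=(-1)^{|S\cap z|}$. Then $L^2(\tX)$ is the orthogonal sum of the $F$-invariant spaces $\cH_S=\chi_SL^2(\Gamma)$, where $S$ runs over the classes modulo $\Lambda^\perp$. Let $\lambda_S$ be the least eigenvalue of $\Delta$ on $\cH_S$, with real unit eigenvector $\psi_S\chi_S$.

\begin{prop}\label{prop:spec}
There is an absolute constant $\kappa>0$ such that the following holds for large $q$. We have $\lambda_S\le C\epsilon|S|$. If $\lambda_S<\kappa$, then the class of $S$ meets $\cS$, the eigenvalue $\lambda_S$ is simple and is the only one below $\kappa$ on $\cH_S$, and $\|\psi_S\|_4^4\le2$.
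\end{prop}

\begin{proof}
The first bound follows by testing on $\chi_S$. If $\psi\chi_S$ is a real unit vector of energy below $\kappa$, then $|\psi|$ has energy below $\kappa$ on $\Gamma$. So $\||\psi|-1\|_2^2\le C\kappa$. For small $\kappa$ this cannot hold for all of $\psi$, $\psi'$ and $(\psi+\psi')/\sqrt2$. Hence there is at most one eigenvalue below $\kappa$.

The function $u=|\psi_S|$ satisfies $\Delta u\le\kappa u$. Thus
\[
c(\|u\|_4^4-1)\le\langle\Delta u^2,u^2\rangle\le2\langle\Delta u,u^3\rangle\le2\kappa\|u\|_4^4,
\]
which gives the $L^4$ bound.

Write $\sgn\,\psi_S=(-1)^\tau$, and extend $\tau$ by zero to all flats of codimension $r$. Let $S_j=\{y:(y,j)\in S\}$ and $\theta=\kappa+\epsilon$. Since $(-1)^\tau\chi_S$ has energy at most $C\kappa$,
\[
\dens(\tau+\tau\circ g_j+\tau_{S_j})\le C\theta\quad\text{for all }j.
\]
Codewords pass every pencil. So the set of pencils rejecting $\tau$ is invariant under each $g_j$ up to proportion $C\theta$. By the gap on pencils, after possibly replacing $\tau$ by $\tau+1$ we have $\rej(\tau)\le C\theta$.

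By Proposition \ref{prop:test}(2), $\tau$ is within $C\theta$ of a codeword $\tau_T$. The codeword of $S_j+T+g_j^{-1}T$ then has density at most $C\theta$. By Proposition \ref{prop:test}(1), it is also the codeword of a set with at most $C\theta2^r$ points. Discarding $0$, we see that $S$ is equivalent modulo $\Lambda^\perp$ to a set of size at most $C\theta2^r$. This is at most $N$ if $\kappa$ is small and $r_0$ is large.
\end{proof}

\section{An invariance principle}\label{sec:inv}

For a function $f$ on $\cS$, put $\Inf(f)=\max_{e\in E}\sum_{S\ni e}|f(S)|^2$. In this section we show that polynomials with small influence have the same joint distribution on $\tX$ as on $Z$.

\subsection{Counting relations}

\begin{prop}\label{prop:count}
For each $n$ there are $C_{r,n},c_{r,n}>0$ such that, for large $q$ and all $f_1,\dots,f_n:\cS\to[0,\infty)$ with $\ell^2$-norm at most $1$,
\[
\sum f_1(S_1)\cdots f_n(S_n)\le C_{r,n}\Inf(f_1)^{c_{r,n}}.
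\]
The sum runs over the tuples for which $S_1+\dots+S_n$ belongs to $\Lambda^\perp$ and meets $S_1$.
\end{prop}

\begin{proof}
For each tuple, use Lemma \ref{lem:bounded} to choose $T$ of bounded size with $\sum S_i\equiv_r\delta T$. List the points of $T$ and the initial points of the edges of each $S_i$ as $(y_p)$. The \emph{type} of the tuple records the sizes of the sets, the labels $j$ of the edges, and all $\FF$-linear relations among the vectors $y_p$ and $g_j^{-1}y_p$. There are boundedly many types, so we fix one, together with one tuple of that type. Let $e_0\in S_1$ be an edge lying in an odd number of the $S_i$.

The families $(v_p)$ satisfying the same linear relations form an $\FF_q$-space of bounded dimension. Forgetting the coordinates of $T$, we obtain a space $G\subseteq\bigoplus_iV^{S_i}$, with projections $\pi_i$. Every tuple of our type gives a point of $G$. An edge $e$ common to several $S_i$ has the same coordinate $v_e$ in each.

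\emph{Claim.} Every $\FF_q$-subspace $G'\subseteq G$ satisfies $2\dim G'\le\sum_i\dim\pi_iG'$. If equality holds, then $v_{e_0}=0$ on $G'$.

Call $\beta\in A_{r-2}^{10}\otimes_\FF\cB$ \emph{admissible} if
\[
\sum_j\big(\beta(y,j)+g_j\beta(g_j^{-1}y,j)\big)=0\quad\text{for all }y\in T.
\]
For $v\in G$, there is an $\FF$-linear map $\phi_v:V\to V$ with $\phi_v(y_p)=v_p$ and $\phi_v(g_j^{-1}y_p)=g_j^{-1}v_p$. For $v,v'\in G$, the function $(y,j)\mapsto\beta(y,j)(\phi_vy,\phi_{v'}y)$ lies in $A_r^{10}\otimes\FF_q$. So its sums over $\sum S_i$ and over $\delta T$ agree. The second sum vanishes if $\beta$ is admissible. Hence
\[
\sum_i\sum_{e\in S_i}\beta(e)(v_e,v'_e)=0.
\]
In other words, $G$ is totally isotropic for $\bigoplus_iB_i$, where $B_i=\bigoplus_{e\in S_i}\beta(e)$.

The values of an admissible $\beta$ on $S_i\cup S_{i'}$ can be prescribed arbitrarily. Otherwise, by duality, there would be $\cB^*$-valued functions $\sigma\ne0$ supported on $S_i\cup S_{i'}$ and $\tau$ supported on $T$ with $\sigma\equiv_{r-2}\delta\tau$. Lemma \ref{lem:small} gives $\sigma=\delta\tau'$. Every edge leaving the support of $\tau'$ then lies in $S_i\cup S_{i'}$, contradicting Lemma \ref{lem:reps}(1).

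Let $D_i$ be the determinant of $B_i$ on $\pi_iG'$, as a polynomial on the space of admissible $\beta$. Choose coordinate functionals on $V^{S_i}$ which restrict to a basis of the dual of $\pi_iG'$. Taking $B_i$ to be a diagonal form in these coordinates shows that $D_i\ne0$. So over the algebraic closure, some admissible $\beta$ makes $\bigoplus B_i$ non-degenerate on $\bigoplus\pi_iG'$. Since $G'$ is isotropic, the inequality follows.

If equality holds, the Gram matrix has the shape $\left(\begin{smallmatrix}0&M\\M^t&*\end{smallmatrix}\right)$ with $M$ square. So $\prod D_i$ is a constant times a square. Suppose that some coordinate of $v_{e_0}$ is non-zero on $G'$, and let $t$ be the corresponding diagonal entry of $\beta(e_0)$.

Regard $D_i$ and its factors as polynomials in the entries of $\beta(e)$, $e\in S_i$. The degree of $D_i$ in $t$ is $0$ if $e_0\notin S_i$. It is $1$ if $e_0\in S_i$, since $t$ multiplies a form of rank one and we can include that coordinate in the basis above. The entries on $S_i\cup S_{i'}$ are independent variables. So a common irreducible factor of $D_i$ and $D_{i'}$ involves only their common variables, and has the same degree in $t$ in both. Every irreducible factor occurs an even number of times in $\prod D_i$. Hence $e_0$ lies in an even number of the $S_i$, a contradiction. This proves the Claim.

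Regard $f_i$ as a function on $V^{S_i}$, equal to zero on tuples which do not list a member of $\cS$ without repetition. This changes norms by bounded factors. Let $G_0$ be a maximal subspace for which equality holds in the Claim. Define $\bar f_i$ on $\pi_iG/\pi_iG_0$ as the $\ell^2$-norm of $f_i$ on each coset. Proposition \ref{prop:tools}(5), applied with $p=2$ on each coset of $G_0$, gives
\[
\sum_{v\in G}\prod_if_i(\pi_iv)\le\sum_{v\in G/G_0}\prod_i\bar f_i(\pi_iv).
\]
By maximality, the dimension inequality is strict for every non-zero subspace of $G/G_0$. So Proposition \ref{prop:tools}(5) applies there with $p=2+1/\dim G$, and bounds the right side by $\prod\|\bar f_i\|_p$. Since $v_{e_0}$ is constant on the cosets of $\pi_1G_0$, we have $\|\bar f_1\|_\infty^2\le C_r\Inf(f_1)$. Interpolating between $\ell^2$ and $\ell^\infty$ finishes the proof.
\end{proof}

\subsection{Transferring bounded functions}
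Fix a free ultrafilter $\omega$ on the values of $q$, and take limits along it. Let $Z_\omega$ and $\tX_\omega$ be the Loeb probability spaces. A sequence of functions bounded in $L^4$ defines an $L^2$ function on the Loeb space, and inner products pass to the limit. The \emph{degree} of a function on $Z$ refers to its expansion in the $\chi_S$.

On $Z$, let $\nn_e$ be the projection onto the terms $\chi_S$ with $e\in S$, so that $\nn_ef(U,z)=\frac12(f(U,z)-f(U,z+\{e\}))$. Put
\[
\nabla f=(\sqrt\epsilon\,\nn_ef)_{e\in E},\qquad P_t=\exp\Big(-t\epsilon\sum_e\nn_e\Big).
\]
The operator $P_t$ averages over independent random flips of the coordinates of $z$, and it commutes with $F$. Bessel's inequality for the centred flip variables gives the pointwise bound
\begin{equation}\label{eq:grad}
|\nabla P_tf|^2\le\frac{\epsilon}{e^{2t\epsilon}-1}\|f\|_\infty^2\le\frac{\|f\|_\infty^2}{2t}.
\end{equation}

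\begin{defn}
A \emph{diffuse polynomial} is a sequence of real functions $f=\sum_{S\in\cS}\hat f(U,S)\chi_S$ on $Z$ such that $\|\hat f(U,\cdot)\|_{\ell^2}$ is uniformly bounded and $\max_U\Inf(\hat f(U,\cdot))\to0$. Let $\Sigma_Z$ and $\Sigma_X$ be the $\sigma$-algebras generated by the diffuse polynomials on $Z_\omega$, and by their restrictions on $\tX_\omega$.
\end{defn}

Both $\sigma$-algebras are $F$-invariant. Let $f_1,\dots,f_n$ be diffuse, and let $f_0=\sum_{S\in\cS}\hat f_0(U,S)\chi_S$ be arbitrary. Then
\begin{equation}\label{eq:moment}
\big|\EE_{\tX}[f_0f_1\cdots f_n]-\EE_Z[f_0f_1\cdots f_n]\big|\le o(1)\|f_0\|_2.
\end{equation}
Indeed, on each fibre the difference comes from the tuples with $\emptyset\ne\sum S_i\in\Lambda^\perp$. By minimality, $S_0$ cannot contain $\sum S_i$. So this set meets another $S_i$, and Proposition \ref{prop:count} applies. In particular, diffuse polynomials have bounded moments on $\tX$ as well.

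\begin{prop}\label{prop:transfer}
Restriction of diffuse polynomials extends to an $F$-equivariant isomorphism $\iota$ between the measure algebras $\Sigma_Z$ and $\Sigma_X$, and between their function spaces. Moreover:
\begin{enumerate}
\item If $f\in L^2(\Sigma_Z)$ and $\iota f$ is represented by a sequence in $\bigoplus_{S\in\cS}\cH_S$, then $f$ has degree at most $N$.
\item If $f\in L^2(\Sigma_Z)$ and $t>0$, then $P_tf\in L^2(\Sigma_Z)$ and $\|\max_e|\nn_eP_tf|\|_2\to0$.
\end{enumerate}
\end{prop}

The moments of a polynomial need not determine its law. We therefore decompose into Gaussian pieces, as in \cite{DS14,HMP24}.

\begin{proof}
Call a homogeneous diffuse polynomial $f$ of degree $k\ge1$ \emph{primitive} if, for $0<i<k$, the matrices
\begin{equation}\label{eq:flat}
\big(\hat f(U,S'\sqcup S'')\big)_{|S'|=i,\ |S''|=k-i}
\end{equation}
tend to zero in operator norm, uniformly in $U$. Entries with $S'\cap S''\ne\emptyset$ are zero. Let $\cA$ be the algebra generated by the primitives and the bounded functions of $U$.

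For primitives, let $[f_1,\dots,f_n]$ be the top-degree part of their product. In $L^2(Z_\omega)$ we have the Wick recursion
\[
f\cdot[f_1,\dots,f_n]=[f,f_1,\dots,f_n]+\sum_i\langle\hat f(U,\cdot),\hat f_i(U,\cdot)\rangle\,[f_1,\dots,f_{i-1},f_{i+1},\dots,f_n].
\]
This is the usual product formula (cf.\ \cite{NPR10}). To see it, sort the terms according to how a monomial $S$ of $f$ meets the monomials $S_i$ of the $f_i$. Since the influences vanish, the requirement that the summed edges be distinct from the others can be dropped, by Cauchy--Schwarz. If $S$ meets $S_i$ and $S\ne S_i$, the term contains a product of a matrix \eqref{eq:flat} with a matrix of bounded Hilbert--Schmidt norm, so it is negligible. The remaining terms are those displayed.

The recursion shows that $\cA$ is closed under taking homogeneous parts. It also shows that, conditionally on $U$, the primitives are jointly Gaussian with bounded variances. So the generators of $\cA$ have exponential moments. Their joint laws are therefore determined by moments, and the closure $\overline\cA$ is the $L^2$ space of the $\sigma$-algebra they generate.

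Let $\cP_k$ be the $L^2$-closure of the homogeneous diffuse polynomials of degree $k$. We show by induction that $\cP_k\subseteq\overline\cA$. This is clear for $k\le1$. If it fails for $k$, take a non-zero $f\in\cP_k$ orthogonal to $\cP_k\cap\overline\cA$. Cutting down to a set of $U$, we may assume that $f$ is diffuse. It is not primitive, even after discarding a null set of $U$. So on a set of $U$ of positive measure, some matrix \eqref{eq:flat} has a singular value at least $\eta>0$.

Let $f',f''$ be the polynomials given by corresponding unit singular vectors, and by zero for other $U$. They are supported on $\cS$ and have influence at most $2^k\eta^{-2}\Inf(\hat f(U,\cdot))$. So they are diffuse, and lie in $\overline\cA$ by induction. By hypercontractivity, the degree $k$ part $\Phi$ of $f'f''$ also lies in $\overline\cA$. Pairs of monomials within distance $2^{r+1}$ contribute negligibly to $\Phi$, because the influences vanish. Thus $\Phi\in\cP_k$ by Lemma \ref{lem:reps}(3). But $\langle f,\Phi\rangle>0$, a contradiction.

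We conclude that $\overline\cA=L^2(\Sigma_Z)$. By \eqref{eq:moment}, the generators of $\cA$ have the same joint laws on both spaces. Also, the distance from a diffuse polynomial to an element of $\cA$ is the same on both. This gives $\iota$.

By \eqref{eq:moment} with $f_0$ arbitrary, $f$ and $\iota f$ have the same coefficients along $\cS$. This holds for $f\in\cA$, and then for all $f\in\overline\cA$ by continuity. Since $\iota$ is isometric, (1) follows.

Finally, $P_t$ preserves $\cA$. Elements $\Phi\in\cA$ have bounded degree and vanishing influences, so $\sum_e\|\nn_e\Phi\|_4^4\to0$. Since $\sum_e\|\nn_eP_tf\|_2^2\le C_{r,t}\|f\|_2^2$, part (2) follows by approximation.
\end{proof}

\section{The Bott--Dirac operator}\label{sec:dirac}

Let $\cE$ be the exterior algebra of $\ell^2(E)$, with basis $(e_R)_{R\subseteq E}$ and grading operator $\gamma$. On $L^2(Z)\otimes\cE$, define
\[
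\dd=\sqrt\epsilon\sum_{e\in E}\nn_e\otimes(e\wedge\cdot),\qquad D=\dd+\dd^*.
\]
Then $D$ is odd, commutes with $F$ and $H$, and satisfies $D^2=\dd\dd^*+\dd^*\dd=\epsilon\sum_e\nn_e$. In particular, $\dd$ and $D$ are contractions on functions of degree at most $N$.

The functions $\psi_S\chi_S$, for $S\in\cS$ with $\lambda_S<\kappa$, are orthonormal eigenfunctions of $\Delta$ both on $Z$ and on $\tX$. For $s\le\kappa$, let $\cL(s)$ be the space of $H$-invariant vectors in
\[
\mathrm{span}\{\psi_S\chi_S\otimes e_R: S\in\cS,\ \lambda_S<s,\ R\subseteq E\}.
\]
Let $\cL_0(s)$ be the subspace where only $R\subseteq S$ occurs. Both are invariant under $D$, $\gamma$ and $\Delta$. We regard them also as subspaces of
\[
\cH=(L^2(\tX)\otimes\cE)^H.
\]
By Proposition \ref{prop:spec}, $\cL(s)$ is the spectral subspace of $\Delta$ on $\cH$ for $[0,s)$.

Fix a smooth function $\alpha$ with $\alpha=\pi$ on $[0,\kappa/8]$ and $\alpha=0$ on $[\kappa/4,\infty)$. Put $p^0=(1+\gamma)/2$. Define $\Theta$ on $\cH$ to be
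\[
\Theta=\tfrac12\big(\gamma(\cos\alpha(\Delta)-1)+\sgn(D)\sin\alpha(\Delta)\big)\quad\text{on }\cL_0(\kappa),
\]
and zero on the orthogonal complement. The kernel of $D$ in $\cL_0(\kappa)$ is spanned by $1\otimes e_\emptyset$. On the complement of this vector, $\sgn(D)$ is an odd symmetry commuting with $\Delta$. Hence
\begin{equation}\label{eq:trace}
p^0+\Theta\text{ is a projection},\qquad\Tr\,\Theta=-1.
\end{equation}

Call an $H$-invariant function $g:\tX\to[-1,1]$ \emph{$\eta$-slow} if $|g\circ a_j-g|\le\eta$ for all $j$. The main result of this section is the following. The point is that $C$ does not depend on $r$.

\begin{prop}\label{prop:comm}
For $0<\eta\le1$, we have $\limsup_{q\to\infty}\sup_g\|[\Theta,g]\|\le C\eta^{1/3}$, where $g$ runs over the $\eta$-slow functions.
\end{prop}

Fix a sequence of $\eta$-slow functions $g$ and an ultrafilter $\omega$.

\begin{lem}\label{lem:comm}
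Let $u\in\cL_0(\kappa/2)$ and $v$ be sequences of unit vectors.
\begin{enumerate}
\item If $v\in\cL(\kappa)\ominus\cL_0(\kappa)$, then $|\langle gu,v\rangle|\le C\eta^{1/3}+o(1)$.
\item If $v\in\cL_0(\kappa/2)$, then $|\langle gu,Dv\rangle-\langle gDu,v\rangle|\le C\eta^{1/3}+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\iota^{-1}\EE[g\,|\,\Sigma_X]$, represented by functions on $Z$ with $|G|\le1$. Put $t=\eta^{2/3}$ and $G_t=P_tG$. Both $G$ and $G_t$ are $\Sigma_Z$-measurable, and change by at most $\eta$ almost everywhere under each $a_j$.

\emph{Step 1: passing to $Z$.} We claim that for unit vectors $u,v\in\cL(\kappa)$,
\begin{equation}\label{eq:a}
\langle gu,v\rangle_{\tX}=\langle Gu,v\rangle_Z+o(1).
\end{equation}
We also claim that if $f\in L^\infty(\Sigma_Z)$ changes by at most $\eta'$ under each $a_j$, and $u\in\cL(\kappa/2)$ is a unit vector, then the part of $fu$ of degree greater than $N$ satisfies
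\begin{equation}\label{eq:b}
\|(fu)_{>N}\|\le C\eta'+o(1).
\end{equation}

First consider instead bounded scalar sequences $u=\sum c_S\psi_S\chi_S$ with $\Inf(c)\to0$. Since $\|\psi_S\|_4^4\le2$, the fibrewise norms of $u$ are bounded in $L^4(\Gamma)$, and its fibrewise influences tend to zero in $L^2(\Gamma)$. So $u$ is a limit of diffuse polynomials, and $\iota u=u$. This gives \eqref{eq:a}.

For \eqref{eq:b}, take a smooth $\varphi$ equal to $1$ on $[0,\kappa/2]$ and to $0$ on $[\kappa,\infty)$. Since $\|[\Delta,f]\|\le20\eta'$, the vector $fu$ is within $C\eta'\|u\|$ of $\varphi(\Delta)fu$. The latter has degree at most $N$, by Propositions \ref{prop:spec} and \ref{prop:transfer}(1).

Now let $u=\sum u_R\otimes e_R\in\cL(\kappa)$ be a unit vector. We have $\sum_e\|\nn_eu\|^2\le N$, and the summands are constant on the free $H$-orbits. Hence
\begin{equation}\label{eq:inf}
\sum_e\|\nn_eu\|^4\le N^2/|H|\to0.
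\end{equation}
Let $u^\varsigma=\sum\varsigma_Ru_R$, with independent random signs. Then $\EE\|u^\varsigma\|^4\le3$ and $\EE\sum_e\|\nn_eu^\varsigma\|^4\to0$. Also $\langle(B\otimes1)u,v\rangle=\EE\langle Bu^\varsigma,v^\varsigma\rangle$ for every operator $B$. Averaging the scalar estimates gives both claims.

\emph{Step 2: smoothing.} Let $x\in Z$ be uniform, and let $x'$ be obtained from $x$ by the flips defining $P_t$. A function $f$ of degree at most $N$ satisfies $\EE|f(x)-f(x')|^2\le2t\|f\|^2$. We have
\[
(G(x)-G(x'))u(x)=(Gu)(x)-(Gu)(x')+G(x')(u(x')-u(x)).
\]
So \eqref{eq:b} gives, for unit vectors $u\in\cL(\kappa/2)$,
\[
\|(G-G_t)u\|\le C(\sqrt t+\eta)+o(1)\le C\eta^{1/3}+o(1).
\]
By \eqref{eq:a}, it now suffices to prove (1) and (2) on $Z$, with $G_t$ in place of $g$.

\emph{Step 3: the Leibniz rule.} Let $u\in\cL_0(\kappa/2)$, and let $f$ be a sequence with $|\nabla f|$ uniformly bounded. Hypercontractivity and $\|\psi_S\|_4^4\le2$ give $\|\nn_eu\|_4\le C_r\|\nn_eu\|_2$. By \eqref{eq:inf},
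\begin{equation}\label{eq:err}
\sum_e\|\nn_ef\cdot\nn_eu\|^2\le\epsilon^{-1}\|\nabla f\|_\infty^2\Big(\sum_e\|\nn_eu\|_4^4\Big)^{1/2}\to0.
\end{equation}
We have $[\nn_e,f]u=\nn_ef\cdot(u-2\nn_eu)$. Also $\|\sum_ee\wedge w_e\|^2\le(N+1)\sum_e\|w_e\|^2$ when the $w_e$ have exterior degree at most $N$. Therefore
\begin{equation}\label{eq:leib}
[\dd,f]u=\nabla f\wedge u+o(1).
\end{equation}

Let $u^e$ be the part of $u$ with $e\in R$. Then $\nn_eu^e=u^e$, so $(1-\nn_e)(G_tu^e)=\nn_eG_t\cdot u^e$, and $|u^e|\le|\nn_eu|$ pointwise. The part of $G_tu$ with $R\not\subseteq S$ thus has squared norm at most $\sum_e\|\nn_eG_t\cdot\nn_eu\|^2$. This tends to zero by \eqref{eq:grad} and \eqref{eq:err}, which proves (1).

\emph{Step 4: the gradient is small.} Put $s=\eta^{-1/3}$ and $f=e^{isG_t}$. Then $|\nabla f|\le st^{-1/2}$, and $\nn_ef=isf\,\nn_eG_t+O(s^2|\nn_eG_t|^2)$. The function $\sum_e|\nn_eG_t|^4$ is uniformly bounded by \eqref{eq:grad}, and tends to zero in measure by Proposition \ref{prop:transfer}(2). Since $u$ is bounded in $L^4$, \eqref{eq:leib} gives
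\[
[\dd,f]u=isf\,[\dd,G_t]u+o(1),\qquad\|[\dd,f]u\|\le st^{-1/2}+o(1).
\]
By \eqref{eq:b}, we can write $fv=v'+v''$, where $v'$ has degree at most $N$, $\|v'\|\le1$ and $\|v''\|\le Cs\eta+o(1)$. Then $|\langle[\dd,f]u,v'\rangle|\le\|\dd^*v'\|+\|\dd u\|\le2$. Hence
\[
|\langle[\dd,G_t]u,v\rangle|=s^{-1}|\langle[\dd,f]u,fv\rangle|+o(1)\le2s^{-1}+Cs\eta t^{-1/2}+o(1).
\]
The right side is $C\eta^{1/3}+o(1)$. Exchanging $u$ and $v$ treats $\dd^*$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
Write $\approx$ for equality up to $C\eta^{1/3}+o(1)$ in norm. Let $\Pi_0,\Pi_1$ be the projections of $\cH$ onto $\cL_0(\kappa),\cL_0(\kappa/2)$. Fix a smooth $\varphi$ equal to $1$ on $[0,\kappa/4]$ and to $0$ on $[\kappa/3,\infty)$. Put $B_0=\Pi_0\varphi(\Delta)$ and $B_1=DB_0$.

The function $g$ almost commutes with fixed smooth functions of $\Delta$. Together with Lemma \ref{lem:comm}(1), this gives $gB_i\approx\Pi_1gB_i$. So $[g,B_i]\approx[\Pi_1g\Pi_1,B_i]\approx0$, by Lemma \ref{lem:comm}(2).

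By Proposition \ref{prop:spec}, $D^2\ge c\kappa$ wherever $\sin\alpha(\Delta)\ne0$ on $\cL_0(\kappa)$. So there is a smooth odd function $\zeta$, independent of $r$ and $q$, with
\[
2\Theta=\gamma(\cos\alpha(\Delta)-1)B_0+\zeta(B_1)\sin\alpha(\Delta).
\]
Every factor almost commutes with $g$. Since the sequence $g$ and the ultrafilter were arbitrary, the proposition follows.
\end{proof}

We record one more estimate. Proposition \ref{prop:count} with $n=4$, hypercontractivity and $\|\psi_S\|_4^4\le2$ show that $\|u\|_4\le C_r\|u\|_2$ on $\tX$ for $u\in\cL(\kappa)$. So if $B\subseteq\tX$ has measure $o(1)$, then
\begin{equation}\label{eq:ghost}
\|1_B|_{\cL(\kappa)}\|=o(1).
\end{equation}

\section{The space and its coarse geometry}\label{sec:geom}

Give $\tX$ the metric
\[
d\big((U,z),(U',z')\big)=\frac{|z+z'|}{\epsilon|V|}.
\]
Distinct points are at distance at least $1$, and $d(x,a_jx)=1$. The group $H$ acts isometrically, and we give $\tX/H$ the quotient metric.

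For $x=(U,z)$, let $\hat x=|E|^{-1/2}((-1)^{z_e})_e\in\ell^2(E)$. For a flat $W$, let $W^\perp\subseteq V^*$ be the space of linear forms which are constant on $W$.

\begin{defn}
A point $x=(U,z)\in\tX$ is \emph{good} if $U^\perp\cap wU^\perp=0$ for all $w$ with $0<|w|\le r$, and $\sum_{1\ne h\in H}|\langle\hat x,h\hat x\rangle|\le1/r$.
\end{defn}

The good points form an $H$-invariant set of measure $1-o(1)$. For the first condition, $w$ fixes no non-zero form, and two distinct non-zero combinations of the forms defining $U$ are nearly uniform and independent. For the second, Lemmas \ref{lem:bounded} and \ref{lem:small} and the large girth show that $\Lambda^\perp$ contains no non-empty set of at most four edges. So $\EE\langle\hat x,h\hat x\rangle^2\le2/|E|$ for $h\neq1$, while $|H|\le q=o(|E|^{1/2})$.

We now let $r$ vary. For each $r>r_0$, choose $q=q(r)$ so large that:
\begin{enumerate}
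\item[(a)] no word with $0<|w|\le r$ fixes a point of $Y$, and Proposition \ref{prop:gen}(3) holds for all words of length at most $r$ and all $n\le r$;
\item[(b)] $\|[\Theta,g]\|\le Cn^{-1/3}$ for all $n\le r$ and all $(1/n)$-slow $g$;
\item[(c)] the norm in \eqref{eq:ghost} is at most $1/r$ when $B$ is a single $H$-orbit, and when $B$ is the set of points which are not good.
\end{enumerate}
Let $X_r\subseteq\tX/H$ be the image of the good points, and let $X$ be a coarse disjoint union of the $X_r$.

\subsection{Bounded geometry}

\begin{prop}\label{prop:bg}
For every $s$ there is $n$ such that the following holds for all large $r$. If $x\in\tX$ is good and $d(x,x')\le s$, then $x'=wx$ for some $w$ with $|w|\le n$. In particular, $X$ has bounded geometry.
\end{prop}

We first show that polynomials with small support are concentrated on flats.

\begin{lem}\label{lem:flats}
Put $M=\epsilon|V|$. Let $S\in A_r$ and $S'\subseteq S$ satisfy $|S|\le sM$ and $|S'|\ge\eta M$. Then there is a flat $W$ with $|W|\le C_{s,\eta}M$ and $|W\cap S'|\ge c_{s,\eta}M$.
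\end{lem}

\begin{proof}
Fix $x\in S'$, and let $W_0$ be a random flat of dimension $r+2$ through $x$. With probability at least $1/2$ we have $|S\cap W_0|\le1+8s$. Polynomials of degree at most $r+1$ sum to zero on $W_0$. So every affine function sums to zero on $S\cap W_0$. This set is therefore a disjoint union of minimal affine dependencies.

The dependency containing $x$ has the form $x=y_1+\dots+y_k$ with $3\le k\le8s$, and it spans a flat of dimension $k-1$. A given such dependency lies in $W_0$ with probability at most $(4/M)^{k-1}$. Summing over $x$, we find $k$ for which $x=y_1+\dots+y_k$ has at least $c_{s,\eta}M^k$ solutions in $S'\times S^k$.

By H\"older's inequality for the Fourier transforms, the number of solutions is at most $Q^{1/4}|S|^{k-3/4}$, where $Q$ counts the additive quadruples in $S'$. Hence $Q\ge c_{s,\eta}M^3$, and Proposition \ref{prop:tools}(4) applies.
\end{proof}

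\begin{proof}[Proof of Proposition \ref{prop:bg}]
Take an ultraproduct over $r\to\infty$ of counterexamples. We obtain $U$, $U'$ and a chain $z$, the sum of the two second coordinates, with $\partial z=U+U'$. Let $\mu$ be the Loeb measure of $|\cdot|/(\epsilon|V|)$. Then $\mu(U)=\mu(U')=1$, and each $z_j$ has finite measure. The group $F$ acts freely on the ultraproduct of the sets $Y$, preserving $\mu$.

Call an internal flat \emph{moderate} if its measure is finite and positive, that is, if its codimension is $r+O(1)$. By Lemma \ref{lem:flats} and exhaustion, each $z_j$ is covered up to a null set by countably many moderate flats.

\emph{Claim.} If $W,W'$ are moderate, then $\sum_{w\in F}\mu(W\cap wW')<\infty$.

If $\mu(W\cap wW')>0$, then $W^\perp$ and $wW'^\perp$ are commensurable. So the relevant $w$ lie in a single coset of the subgroup $\{w:\nu_w(W^\perp)<\infty\}$. By Proposition \ref{prop:gen}(3), this subgroup is abelian, hence cyclic. If $w_0\neq1$ generates it, then $\nu_{w_0^n}(W^\perp)\ge|n|$ for all $n$. So the terms along the coset are $O(2^{-|n|})$. This proves the Claim.

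By the Borel--Cantelli lemma, $|Fy\cap W|<\infty$ for almost every $y\in W$. For any set $B$ of finite measure, mass transport gives
\[
\int_W\frac{|Fy\cap B|}{|Fy\cap W|}\,d\mu(y)\le\mu(B).
\]
Hence almost every orbit through a moderate flat meets $z$, $U$ and $U'$ in finite sets. Each orbit spans a tree.

Since $x$ is good, no $w\ne1$ commensurates $U^\perp$. So almost every orbit through $U$ meets $U$ exactly once. The boundary of a finite chain has even size, so almost every such orbit also meets $U'$. At most one translate $wU$ can meet $U'$ in positive measure. Therefore $wU\subseteq U'$ up to a null set, for some $w$. As these are flats of the same dimension, $wU=U'$.

Now $wx$ and $x'$ differ by a cycle in $A_r^{10}$ of finite measure. It is finite on almost every orbit through its support, so it is null, because trees have no finite cycles. A non-zero element of $A_r$ has measure at least $1$. Hence $x'=wx$, a contradiction.
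\end{proof}

\subsection{Coarse embeddability}
The vectors in the next proof are those of Khot and Vishnoi \cite{KV15}.

\begin{prop}\label{prop:ce}
The space $X$ coarsely embeds into Hilbert space.
\end{prop}

\begin{proof}
Put $\epsilon'=2\epsilon|V|/|E|\le\epsilon$, so that $\langle\hat x,\hat x'\rangle=1-\epsilon'd(x,x')$. For odd $k\ge3$ and good $x$, let
\[
\xi([x])=|H|^{-1/2}\sum_{h\in H}(h\hat x)^{\otimes k}.
\]
Then $\langle\xi([x]),\xi([x'])\rangle=\sum_hb_h^k$, where $b_h=\langle\hat x,h\hat x'\rangle$. Goodness gives $|\|\xi([x])\|^2-1|\le1/r$ and $\sum b_h^2\le1+1/r$. With $b=\max_hb_h=1-\epsilon'd([x],[x'])$, we obtain
\[
b^k-(1+1/r-b^2)\le\langle\xi([x]),\xi([x'])\rangle\le2\max(b,0)^{k-2}.
\]
Given $n$, take $k$ close to $\theta_n/\epsilon'$ for a small $\theta_n>0$, and normalise. For large $r$ we get unit vectors $\xi_n$ with the following properties. They vary by at most $2^{-n}$ over distances at most $n$, and by at least $1$ over distances at least some $R_n$ independent of $r$. For the finitely many remaining $r$, take $\xi_n$ constant and increase $R_n$.

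For base points $o_r\in X_r$, the maps $\bigoplus_n(\xi_n-\xi_n(o_r))$ form a uniformly coarse embedding of the $X_r$. Hence their coarse disjoint union embeds.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:proj}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
For each $r$, the space $\cH$ is a direct sum of copies of $\cE$ indexed by $\tX/H$. Embed the summands over $X_r$ pointwise in $\ell^2(X_r;\HH)$, and let $p^0_r$ be the restriction of $p^0$ to them. It has finite rank and propagation zero.

Let $J$ be the isometric part in the polar decomposition of $1_{X_r}|_{\cL_0(\kappa)}$. It intertwines the gradings, and by (c) it is within $C/r$ of the inclusion. Put $\Theta_r=J\Theta J^*$. By \eqref{eq:trace}, $p_r=p^0_r+\Theta_r$ is a projection, with $\rank\,p_r-\rank\,p^0_r=-1$. By (c), the operator $(\Theta_r)$ is a ghost.

Let $A,B\subseteq X_r$ with $d(A,B)\ge n$, where $n\le r$. The function $g=\min(1,d(\cdot,A)/n)$ is $(1/n)$-slow. So by (b),
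\[
\|\chi_A\Theta_r\chi_B\|\le\|[\Theta,g]\|+C/r\le Cn^{-1/3}.
\]
The finitely many $X_r$ with $r<n$ are bounded. Hence $(\Theta_r)$ is quasi-local.
\end{proof}

The next lemma was proved for graphs with large girth in \cite{LZZ26a}. The argument adapts to our space.

\begin{lem}\label{lem:quot}
The inclusion induces an isomorphism $C^*(X)/I\cong C^*_q(X)/I_q$.
\end{lem}

\begin{proof}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Consider a sequence $x=(x_i)$ of good points whose classes tend to infinity in $X$. Let $F_x$ be the set of $w\in F$ with $[wx_i]\in X$ for almost all $i$.

Distinct $w$ give distinct sequences. Indeed, for fixed $w$ and large $r$, the equation $wx_i=hx_i$ forces $h=1$ by the second condition of goodness, and then $w=1$ by the first. By Proposition \ref{prop:bg}, the map $w\mapsto([wx_i])$ identifies $F_x$ with the sequences at bounded distance from $([x_i])$. It is a coarse equivalence for the right-invariant word metric, with control independent of $x$.

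For $T\in C^*_q(X)$, let $T(x)$ be the operator on $\ell^2(F_x;\HH_\omega)$ whose entries are the ultraproducts of the $T_{[wx_i],[w'x_i]}$. Quasi-locality makes the tails of the rows and columns uniformly small, so $T\mapsto T(x)$ is a $*$-homomorphism. Let $\Phi$ be the direct sum of these over all $x$. Its kernel is $I_q$, and $\Phi(T)$ is a quasi-local operator on $\ell^2(F;\mathcal K)$ for some Hilbert space $\mathcal K$.

Take $\phi_n$ from Proposition \ref{prop:known}(3). Let $T_n$ have entries $\phi_n(w)T_{[wx],[x]}$ on the $X_r$ with $r$ large, and be zero elsewhere. Then $T_n\in C^*(X)$, and $\Phi(T_n)$ is the Schur product of $\Phi(T)$ with $\phi_n$. By Proposition \ref{prop:known}(2), $\Phi(T)$ is a limit of finite propagation operators, so $\Phi(T_n)\to\Phi(T)$. Thus $\Phi(C^*(X))=\Phi(C^*_q(X))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:bg} and \ref{prop:ce}, $X$ has bounded geometry and is coarsely embeddable. Elements of $C^*_q(X)$ are block-diagonal modulo compact operators \cite[Section 3.4]{BCZ23}. So taking ranks of blocks defines a homomorphism
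\[
\rank:K_0(C^*_q(X))\longrightarrow\prod_r\ZZ\Big/\bigoplus_r\ZZ,
\]
which vanishes on classes of compact operators.

Let $\mathcal N$ be the kernel of $K_0(C^*_q(X))\to K_0(C^*_q(X)/I_q)$. By Theorem \ref{thm:proj}, the class $[(p_r)]-[(p^0_r)]$ lies in $\mathcal N$ and has rank $(-1,-1,\dots)$. We may replace each block by any finite number of copies of itself, since this does not affect the estimates. Hence $\rank$ maps $\mathcal N$ onto $\prod\ZZ/\bigoplus\ZZ$.

Now suppose that $y\in\mathcal N$ is the image of $y'\in K_0(C^*(X))$. By Lemma \ref{lem:quot}, $y'$ vanishes in $K_0(C^*(X)/I)$, so it comes from $K_0(I)$. By Proposition \ref{prop:known}(1), it comes from the compact operators. Thus $\rank(y)=0$.

It follows that the image of $\mathcal N$ in the cokernel maps onto $\prod\ZZ/\bigoplus\ZZ$. This group contains a free abelian group of rank $2^{\aleph_0}$, which lifts to the cokernel.
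\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:test}}\label{app}

The induction below follows the strategy of \cite{BKS10}: a crude decoding is improved at each step by a sharp estimate for sparse functions.

\emph{The case $k=1$.} For $d=0$, every function is a codeword. For $d\ge1$, write hyperplanes as $\{\phi=1\}$, with $\phi$ a non-constant affine function. Compare the pencils $(\phi,\phi',\phi+\phi')$ and $(\phi+1,\phi'+1,\phi+\phi')$. They show that $\tau(\phi)+\tau(\phi+1)$ equals a constant $b$, except with probability $C\rej(\tau)$.

Put $\tau(0)=0$ and $\tau(1)=b$. The extended function fails additivity with probability at most $C\rej(\tau)$. By the linearity test \cite{BLR93}, it is within $C\rej(\tau)$ of a linear functional, that is, of a codeword.

Let $\xi_y(U)$ and $\zeta_v(U)$ be the real indicators of the events $y\in U$ and $U+v=U$, for $v\ne0$. When $k=1$, the non-zero codewords are the $\xi_y$ and the $1-\zeta_v$. They have density at least $1/2$.

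\begin{proof}[Proof of Proposition \ref{prop:test}(1)]
Write $\alpha=\dens(\tau)$. As long as some $y$ has $\PP(\tau=1\mid y\in U)>2/3$, add $\tau_{\{y\}}$ to $\tau$. Each step lowers the density by at least $2^{-k}/3$ and preserves $\rej$. So we may assume that no such $y$ exists, and it suffices to prove
\begin{equation}\label{eq:goal}
\alpha\le C(\alpha^2+\rej(\tau)).
\end{equation}

Let $W$ be a random $(d+1)$-flat, and let $\tau_W$ be the restriction of $\tau$ to its hyperplanes. By the case $k=1$, there are codewords $\omega_W$ with $\EE\,\dens(\tau_W+\omega_W)\le C\rej(\tau)$. Regard $\tau$ as real-valued. Let $Q$ be the Markov operator which passes from $U$ to a random $W\supset U$, and then to a random hyperplane of $W$. Each $\omega_W$ has density $0$ or at least $1/2$, so
\[
\langle Q\tau,\tau\rangle=\EE\,\dens(\tau_W)^2\ge\alpha/2-C\rej(\tau).
\]

Let $\mathcal F$ be the span of the $\xi_y$ and the $\zeta_v$; it contains the constants. We have $Q\xi_y=\theta\xi_y+\mathrm{const}$ and $Q\zeta_v=\theta'\zeta_v+\mathrm{const}$, with $\theta,\theta'\le1/2$.

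On $\mathcal F^\perp$ we have $Q\le1/3$. To see this, lift $u\in\mathcal F^\perp$ to the affine maps $\ell:\FF^{k+d}\to\FF^k$, by $\tilde u(\ell)=u(\ell^{-1}(0))$ if $\ell$ is onto and by $0$ otherwise. Then $\tilde u$ is orthogonal to the characters of rank at most one. Consider the walk $\ell\mapsto\ell+a\phi$, with $a\ne0$ a random vector and $\phi$ a random affine function. It has eigenvalue at most $1/4$ on the other characters. From a surjective $\ell$, it stays surjective with probability $1-2^{-d-1}\ge3/4$, and it then induces $Q$. This gives the bound.

It follows that the projection $f$ of $\tau$ onto $\mathcal F$ satisfies
\begin{equation}\label{eq:level}
\|\tau-f\|^2\le C(\alpha^2+\rej(\tau)).
\end{equation}
Taking inner products with the $\xi_y$ and $\zeta_v$, we can write $f=\mathrm{const}+\sum a_y\xi_y+\sum b_v\zeta_v$, where
\[
a_y=\frac{\EE[\tau\mid\xi_y=1]}{1-\EE[\xi_{y'}\mid\xi_y=1]},\qquad b_v=\frac{\EE[\tau\mid\zeta_v=1]}{1-\EE[\zeta_{v'}\mid\zeta_v=1]}
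\]
for $y'\ne y$ and $v'\ne v$. Since $k\ge2$, the denominators are at least $3/4$. So $0\le a_y\le8/9$, $b_v\ge0$ and $\EE_vb_v\le4\alpha/3$.

The same computation applies inside $W$. It shows that the $L^2$-norm of such a combination on the hyperplanes of $W$ is at least $c|a_y-a_{y'}|$ for $y,y'\in W$, and at least $c|b_v-b_{v'}|$ for directions $v,v'$ of $W$. Apply this to $f_W-\omega_W$. If $\omega_W=\xi_y$, then $\|f_W-\omega_W\|\ge c$. If $\omega_W=1-\zeta_v$, the same holds unless $b_{v'}\ge1/2$ for all other directions $v'$ of $W$.

In this exceptional case, a random pair of distinct directions of $W$ has both coefficients at least $1/2$ with probability at least $1/3$. For random $W$, such a pair is uniform among all distinct pairs. So the exceptional case has probability at most $C\alpha^2$. With \eqref{eq:level}, this gives $\PP(\omega_W\ne0)\le C(\alpha^2+\rej(\tau))$, and \eqref{eq:goal} follows.
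\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}(2)]
Enlarge $C_1$ to cover the case $k=1$. Fix a small absolute constant $\beta>0$, and put
\[
\eta_i=(1+\beta^22^{i-1})^{-1},\qquad\theta(k,d)=\beta\prod_{i=1}^k(1-\eta_i)\prod_{i=1}^d(1-\eta_i).
\]
The numbers $\theta(k,d)$ are bounded away from zero. So it suffices to show that if $\rej(\tau)\le\theta(k,d)$, then $\tau$ is within $C_1\rej(\tau)$ of a codeword. We use induction on $k+d$, and may assume $k\ge2$ and $d\ge1$.

The $d$-flats in a hyperplane $L$ form an instance with parameters $(k-1,d)$. The $d$-flats invariant under a direction $v$ form one with parameters $(k,d-1)$. Call $L$ or $v$ \emph{suitable} if the induction hypothesis applies to the restriction of $\tau$. By Markov's inequality, the suitable hyperplanes have proportion at least $\eta_k$, and the suitable directions at least $\eta_d$.

Call a pencil $(U_0,U_1,U_2)$ with union $W$ \emph{adapted} to $(L,v)$ if $W\cap L=U_1$, and $v$ is a direction of $U_2$ but not of $U_1$. Then $v$ is transverse to $L$. A given pencil is adapted to all pairs formed from a set of $2^{k-1}$ hyperplanes and a set of $2^{d-1}$ directions. Let $f_1,f_2$ be the proportions of suitable members in these two sets, each divided by its mean over all pencils.

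For a random pencil, two of its hyperplanes form a uniform non-parallel pair, and two of its directions form a uniform distinct pair. In both cases the events of being suitable are non-positively correlated. So $f_1$ and $f_2$ have variance at most $\beta^2$. Hence $\EE f_1f_2\ge1-\beta^2$, while the rejecting pencils contribute at most $\rej(\tau)+2\beta+\beta^2$ to this expectation. There is therefore a transverse pair of suitable $L$ and $v$ for which at most a proportion $C\beta$ of the adapted pencils reject.

We can prescribe independently $T\cap L$ and the push-forward of $T$ modulo $2$ to the quotient by $v$. So after adding a codeword, we may assume that $\tau$ has density at most $C_1\beta$ on the flats in $L$, and on the $v$-invariant flats.

A flat $U_0$ parallel to neither $L$ nor $v$ begins exactly one adapted pencil. The other two members are uniformly distributed in these two families. So $\tau$ has density at most $C\beta$ on such $U_0$. There remain the flats $U_0$ disjoint from $L$. With probability at least $1/2$, the other two members of a random pencil through such a flat both meet $L$. So these flats also contribute at most $C\beta$ to the density.

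Thus $\dens(\tau)\le C\beta\le c_1$, and part (1) completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALW01} N. Alon, A. Lubotzky and A. Wigderson, \emph{Semi-direct product in groups and zig-zag product in graphs: connections and applications}, Proceedings of FOCS, 2001.

\bibitem{AGS12} G. Arzhantseva, E. Guentner and J. \v{S}pakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem{BCZ23} H. Bao, X. Chen and J. Zhang, \emph{Strongly quasi-local algebras and their $K$-theories}, J. Noncommut. Geom. \textbf{17} (2023); arXiv:2108.00642.

\bibitem{BGH15} B. Barak, P. Gopalan, J. H{\aa}stad, R. Meka, P. Raghavendra and D. Steurer, \emph{Making the long code shorter}, SIAM J. Comput. \textbf{44} (2015).

\bibitem{BKS10} A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan and D. Zuckerman, \emph{Optimal testing of Reed--Muller codes}, Proceedings of FOCS, 2010.

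\bibitem{BLR93} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993).

\bibitem{Bor83} A. Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. \textbf{29} (1983).

\bibitem{BGGT15} E. Breuillard, B. Green, R. Guralnick and T. Tao, \emph{Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem{Chr13} M. Christ, \emph{The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete Abelian groups}, arXiv:1307.8442.

\bibitem{DS14} A. De and R. Servedio, \emph{Efficient deterministic approximate counting for low-degree polynomial threshold functions}, Proceedings of STOC, 2014.

\bibitem{DH85} J. De Canni\`ere and U. Haagerup, \emph{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. \textbf{107} (1985).

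\bibitem{Eng19} A. Engel, \emph{Rough index theory on spaces of polynomial growth and contractibility}, J. Noncommut. Geom. \textbf{13} (2019).

\bibitem{Fin14} M. Finn-Sell, \emph{Fibred coarse embeddings, a-T-menability and the coarse analogue of the Novikov conjecture}, J. Funct. Anal. \textbf{267} (2014).

\bibitem{FLZ26} B. Fu, K. Li and J. Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem{HMP24} R. Herry, D. Malicet and G. Poly, \emph{Limit distributions for polynomials with independent and identically distributed entries}, arXiv:2412.06749.

\bibitem{HKT98} N. Higson, G. Kasparov and J. Trout, \emph{A Bott periodicity theorem for infinite dimensional Euclidean space}, Adv. Math. \textbf{135} (1998).

\bibitem{HLS02} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002).

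\bibitem{KM13} D. Kane and R. Meka, \emph{A PRG for Lipschitz functions of polynomials with applications to sparsest cut}, Proceedings of STOC, 2013.

\bibitem{KV15} S. Khot and N. Vishnoi, \emph{The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$}, J. ACM \textbf{62} (2015).

\bibitem{LZZ26a} K. Li, J. Zhang and J. Zhu, \emph{$K$-theoretic comparison of Roe and quasi-local algebras via projections}, arXiv:2608.22439.

\bibitem{LZZ26b} K. Li, J. Zhang and J. Zhu, \emph{Characterisations for coarse embeddability via quasi-locality and Schur multipliers}, arXiv:2610.21632.

\bibitem{NPR10} I. Nourdin, G. Peccati and G. Reinert, \emph{Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos}, Ann. Probab. \textbf{38} (2010).

\bibitem{OD14} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

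\bibitem{Oza25} N. Ozawa, \emph{Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1672.

\bibitem{Roe88} J. Roe, \emph{An index theorem on open manifolds. I, II}, J. Differential Geom. \textbf{27} (1988).

\bibitem{Roe96} J. Roe, \emph{Index theory, coarse geometry, and topology of manifolds}, CBMS Regional Conference Series in Mathematics 90, American Mathematical Society, 1996.

\bibitem{Row73} L. Rowen, \emph{Some results on the center of a ring with polynomial identity}, Bull. Amer. Math. Soc. \textbf{79} (1973).

\bibitem{SZ20} J. \v{S}pakula and J. Zhang, \emph{Quasi-locality and Property A}, J. Funct. Anal. \textbf{278} (2020), 108299.

\bibitem{TV06} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{WFZ25} Z. Wang, B. Fu and J. Zhang, \emph{Fibring structures of ideals in Roe algebras and their $K$-theories}, arXiv:2507.17105.

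\bibitem{Yu00} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000).

\end{thebibliography}

\end{document}
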